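# A spectral gap of the generator forces exponential convergence of Markov semigroups, to equilibrium or to a periodic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Zhao related the ergodic properties of a periodic measure to the imaginary eigenvalues of the generator. They asked whether a spectral gap of the generator implies a spectral gap of the semigroup on Poincaré sections. We replace their criteria by equivalences and answer the question, with the exact rate. We also prove that for every ergodic Markov semigroup, periodic or not, a spectral gap of the generator implies exponential convergence in $L^2$. No reversibility, compactness or resolvent bound is assumed. The tool is an eigenfunction expansion with universal constants. It shows that the relaxation time is comparable to the inverse spectral gap plus the inverse singular value gap.

## 1. Introduction

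### 1.1 Setting

Let $(P_t)_{t\ge0}$ be a Markov transition function on a Polish space $X$. We assume it is stochastically continuous: $P_tf\to f$ pointwise as $t\downarrow0$ for $f\in C_b(X)$. Then $P_tf(x)$ is right-continuous in $t$, so the kernel is jointly measurable in $(t,x)$.

Let $\mu$ be an invariant probability measure that is not a point mass. On the complex space $L^2(\mu)$, $(P_t)$ is a $C_0$ contraction semigroup, with generator $L$. Write $L^2_0$ for the functions of mean zero. The measure $\mu$ is *ergodic* if $\ker L=\mathbb C1$. Put
$$G=\{\xi\in\mathbb R:\ i\xi\text{ is an eigenvalue of }L\},$$
and let $H_\perp$ be the orthogonal complement of all the corresponding eigenfunctions. We use three quantities:

- the *spectral gap* $\delta=-\sup\operatorname{Re}\sigma(L|_{H_\perp})\in[0,\infty]$;
- the *decay rate* $\beta=-\lim_{t\to\infty}t^{-1}\log\|P_t\|_{H_\perp}\in[0,\delta]$;
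- the *singular value gap* $\gamma=\inf\{\|Lf\|:\ f\in\operatorname{dom}L\cap L_0^2,\ \|f\|=1\}$.

Clearly $\gamma>0$ implies ergodicity. Boundary points of a spectrum are approximate eigenvalues, so $\gamma>0$ if and only if $0\notin\sigma(L|_{L^2_0})$.

A *periodic measure* is a family of probability measures $(\rho_s)_{s\in\mathbb R}$ with $\rho_sP_t=\rho_{s+t}$ and $\rho_{s+\tau}=\rho_s$. It is weakly right-continuous in $s$, so it has a minimal period unless it is constant. When a periodic measure is given, $\mu$ denotes its average $\tau^{-1}\int_0^\tau\rho_s\,ds$.

Following [FZ], $\rho$ is *PS-ergodic*, *PS-weakly mixing* or *PS-mixing* if the stationary chain $(P_\tau,\rho_s)$ has that property for every $s$. Set
$$N(s,t)=\sup\big\{\|P_tf-\rho_{s+t}(f)\|_{L^2(\rho_s)}:\ \|f\|_{L^2(\rho_{s+t})}\le1\big\}.$$
A spectral gap of the semigroup on the Poincaré section at time $s$ means that $N(s,\cdot)$ decays exponentially.

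Call $\rho$ *phase-locked* if there is a Borel map $\theta:X\to\mathbb R/\tau\mathbb Z$ with $\rho_s\{\theta=s\}=1$ for a.e. $s$. In other words, the $\rho_s$ live on disjoint sections.

### 1.2 Previous results

**Periodic measures.** Let $\omega=2\pi/\tau$. Feng and Zhao [FZ] state the following.

1. PS-mixing with minimal period $\tau$ implies $G=l\omega\mathbb Z$ for some integer $l\ge1$, with simple eigenvalues (Theorem 5.3).
2. If $G=\omega\mathbb Z$ with simple eigenvalues, then $\rho$ is PS-ergodic (Theorem 5.6).
3. If in addition the *semigroup* has a spectral gap on every section, then $\rho$ is exponentially PS-mixing (Proposition 6.1 and Theorem 6.2).

They leave open whether a gap of the *generator* suffices in 3. The proof of 2 tacitly uses disjoint sections, and some such hypothesis is necessary (Example 1 below). Feng, Qu and Zhao [FQZ] later gave a non-spectral criterion for PS-ergodicity, in terms of random periodic paths.

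**Positive semigroups.** Perron–Frobenius theory describes the imaginary spectrum of irreducible positive semigroups [N, C-III]. Keicher and Nagel [KN] prove almost weak convergence to a rotation group, and strong convergence under a compactness assumption.

**Rates of convergence.** For contraction semigroups on Hilbert space, a spectral gap of the generator does not imply decay in norm [Z]. The Gearhart–Prüss theorem, and its quantitative form due to Wei [W], require a resolvent bound on the whole imaginary axis.

For Markov processes, Chatterjee [C] and Xu [X] showed that $\gamma$ governs time averages. Eberle and Lörler [EL] studied the relaxation time
$$t_{\rm rel}=\inf\{t:\|P_t\|_{L^2_0}\le 1/e\}.$$
They proved that it is comparable to the inverse singular value gap of the *two-point* generator $L\otimes I+I\otimes L$. In their work, the two gaps of $L$ itself bound $t_{\rm rel}$ only from below.

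### 1.3 New results

**Theorem 1.** *Let $\rho$ be a non-constant periodic measure with minimal period $\tau=2\pi/\omega$.*

*(a) $\rho$ is PS-ergodic if and only if $\mu$ is ergodic and $\rho$ is phase-locked.*

*(b) $\rho$ is PS-weakly mixing if and only if it is PS-ergodic and $G=\omega\mathbb Z$.*

*(c) The following are equivalent:*

1. *$N(s,\cdot)$ decays exponentially for some $s$;*
2. *$\rho$ is phase-locked, $G=\omega\mathbb Z$, $\mu$ is ergodic and $\delta>0$;*
3. *$\rho$ is phase-locked, $G=\omega\mathbb Z$ and $\gamma>0$.*

*In that case, for every $s\in\mathbb R$ and $t>0$,*
$$N(s,t)\le14e^{-\delta t}+75e^{-\gamma t/24},\qquad \lim_{t\to\infty}t^{-1}\log N(s,t)=-\delta .$$

*(d) Assume only that $\gamma>0$. Then $G=(\omega/n)\mathbb Z$ for an integer $1\le n\le\omega/\gamma$. There is a periodic measure $\nu$, with average $\mu$ and minimal period $n\tau$, that satisfies the conditions in (c). Moreover $\rho_s=\int\nu_{s+u}\,\kappa(du)$ for a unique probability measure $\kappa$ on $\mathbb R/n\tau\mathbb Z$.*

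Part (b) shows that $l=1$ in [FZ] and identifies the exact dynamical meaning of their eigenvalue condition. Part (c) answers their question. Part (d) replaces all their spectral hypotheses by the single inequality $\|f-\mu(f)\|\le\gamma^{-1}\|Lf\|$.

The next two theorems do not assume periodicity.

**Theorem 2.** *Let $\mu$ be ergodic.*

*(a) $\beta>0$ if and only if $\delta>0$.*

*(b) If $\gamma>0$, then for all $t>0$*
$$e^{-\delta t}\le\|P_t\|_{H_\perp}\le14e^{-\delta t}+75e^{-\gamma t/24}.$$

*(c) If $G\ne\{0\}$, then $\beta=\delta$, and $\gamma>0$ implies $\delta>0$.*

*(d) If $G=\{0\}$, then*
$$\max\Big\{\frac1\delta,\ \frac{1-e^{-1}}{\gamma}\Big\}\le t_{\rm rel}\le\Big(1+\frac\pi2\Big)\Big(\frac1\delta+\frac{24}\gamma\Big).$$

**Theorem 3.** *Let $\gamma>0$ and $\Lambda=\sigma(L)\cap\{\operatorname{Re}z\ge-\gamma/11\}$.*

*(a) $\Lambda$ consists of isolated, algebraically simple eigenvalues. Their imaginary parts differ pairwise by more than $2\gamma/5$.*

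*(b) For real $\xi$ with $i\xi\notin\sigma(L)$,*
$$\|(i\xi-L)^{-1}\|\le\frac1{\operatorname{dist}(i\xi,\sigma(L))}+\frac{24}\gamma .$$

*(c) Let $\Pi_\lambda$ be the Riesz projections. For bounded $(a_\lambda)$, the series $\sum_{\lambda\in\Lambda}a_\lambda\Pi_\lambda$ converges strongly and has norm at most $14\sup|a_\lambda|$. For all $t\ge0$,*
$$\Big\|P_t-\sum_{\lambda\in\Lambda}e^{\lambda t}\Pi_\lambda\Big\|\le75e^{-\gamma t/24}.$$

The main contributions are Theorem 3, Theorem 2(a), the upper bounds in Theorem 2(b) and (d), and Theorem 1(c) and (d). To my knowledge, the quantitative bounds are new even for finite state spaces. Theorem 1(a), (b) and Theorem 2(c) use classical methods, and the lower bounds are known. Section 6 gives versions for $L^p$ and for discrete time. The constants are not optimised.

### 1.4 Quoted facts

Besides standard operator theory and measure theory, we use the following.

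**(F)** If $T$ is a Hilbert space contraction and $Tf=\zeta f$ with $|\zeta|=1$, then $T^*f=\bar\zeta f$. In particular, $L^2_0$ and $H_\perp$ reduce $P_t$.

**(GP)** (Gearhart–Prüss; [EN, V.1.11].) If $A$ generates a $C_0$-semigroup on a Hilbert space and its resolvent exists and is bounded on $\{\operatorname{Re}z>-a\}$, then $\|e^{tA}\|=O(e^{-at})$.

**(W)** ([W, Theorem 1.3].) Suppose $A$ generates a contraction semigroup on a Hilbert space, and $\|(A-i\xi)f\|\ge\Psi\|f\|$ for all $\xi\in\mathbb R$ and $f\in\operatorname{dom}A$. Then $\|e^{tA}\|\le e^{\pi/2-\Psi t}$.

**(E)** ([DZ, Chapter 3].) A stationary Markov chain is ergodic if and only if its transition operator fixes only the constants in $L^2$. It is weakly mixing if and only if, in addition, $1$ is the only eigenvalue of modulus one.

## 2. An inequality for pairs of functions

In Sections 2 and 3 we rescale time so that $\gamma=1$. Let $K_0=(1-L)^{-1}$ and
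$$m(dx,dy)=\mu(dx)\int_0^\infty e^{-t}P_t(x,dy)\,dt .$$
Both marginals of $m$ equal $\mu$. Call an operator $K$ *dominated* if
$$\langle Kf,g\rangle=\int f(y)\overline{g(x)}\,m'(dx,dy)$$
for a complex measure $m'$ with $|m'|\le m$. For every real $\xi$, the operator $(1+i\xi-L)^{-1}=\int_0^\infty e^{-(1+i\xi)t}P_t\,dt$ is dominated.

That spectral properties pass to dominated operators is a known qualitative principle; see [RW]. The next lemma gives a bound that is uniform over all dominated operators, and hence over all frequencies $\xi$.

**Lemma 4.** *If $K$ is dominated and $f_1,f_2$ are orthonormal, then*
$$|\langle Kf_1,f_1\rangle+\langle Kf_2,f_2\rangle|\le\tfrac74 .$$

*Proof.* Let $g\in L^2_0$ be real and $f=K_0g\in L^2_0$. Then
$$2\langle K_0g,g\rangle-\|g\|^2=\langle(1+L)f,(1-L)f\rangle=\|f\|^2-\|Lf\|^2\le0 .$$
Since $K_01=1$, every real $g\in L^2(\mu)$ therefore satisfies
$$\langle K_0g,g\rangle\le\tfrac12\|g\|^2+\tfrac12\mu(g)^2.\tag{1}$$

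Put $v=(f_1,f_2):X\to\mathbb C^2$ and $r=|v|$. Define the unit vector (the Hopf map)
$$n=r^{-2}\big(|f_1|^2-|f_2|^2,\ 2\operatorname{Re}f_1\bar f_2,\ 2\operatorname{Im}f_1\bar f_2\big)\in\mathbb R^3,$$
taking a fixed unit vector where $r=0$. Orthonormality gives $\mu(r^2)=2$ and $\mu(r^2n)=0$. Expanding both sides shows that
$$|v(y)\cdot\overline{v(x)}|^2=r(x)^2r(y)^2\,\frac{1+n(x)\cdot n(y)}2 .$$
Let $u=rn$. The inequality $\sqrt q\le(1+q)/2$ gives
$$|v(y)\cdot\overline{v(x)}|\le\tfrac34r(x)r(y)+\tfrac14u(x)\cdot u(y).$$

Integrate this against $m$, and apply (1) to $r$ and to the three components of $u$. With $p=\mu(r)$ we obtain
$$|\langle Kf_1,f_1\rangle+\langle Kf_2,f_2\rangle|\le1+\tfrac38p^2+\tfrac18|\mu(u)|^2 .$$
Because $\mu(r^2n)=0$,
$$|\mu(u)|^2=\big|\mu\big(r(1-\tfrac p2r)\,n\big)\big|^2\le\|r\|^2\,\|1-\tfrac p2r\|^2=2-p^2 .$$
So the bound is at most $\frac54+\frac14p^2$, and $p^2\le2$. ∎

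Let $A=L-i\xi$. Its Cayley transform $C=(1+A)(1-A)^{-1}=2(1-A)^{-1}-I$ is a contraction. By Lemma 4,
$$\operatorname{Re}\big(\langle Ce_1,e_1\rangle+\langle Ce_2,e_2\rangle\big)\le\tfrac32\quad\text{for all orthonormal }e_1,e_2.\tag{2}$$
Property (2) passes to the restriction of the semigroup to any closed invariant subspace. We now show that it turns approximate eigenvectors into true ones.

**Lemma 5.** *Let $A$ generate a contraction semigroup on a Hilbert space, and suppose its Cayley transform $C$ satisfies (2).*

*(a) The disc $\Delta=\{|z-\frac37|<\frac47\}$ contains at most one point of $\sigma(A)$. Such a point is an algebraically simple eigenvalue.*

*(b) If $\|f\|=1$ and $\|Af\|\le\varepsilon\le\frac1{24}$, then $A$ has an eigenvalue $z$ with $|z|\le\frac{\varepsilon}{1-13\varepsilon}\le\frac1{11}$.*

*(c) The Riesz projection of an eigenvalue $z\in[-\frac1{11},0]$ has norm at most $\sqrt{12}$.*

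*Proof.* The map $w=(1+z)/(1-z)$ sends $\sigma(A)$ onto $\sigma(C)\setminus\{-1\}$, preserving eigenvectors and Riesz projections. It sends $\Delta$ onto $\{\operatorname{Re}w>\frac34\}$.

(a) Write $\operatorname{Re}C=(C+C^*)/2$. By (2), the operator $F=(\operatorname{Re}C-\frac34)_+$ has rank at most one. Since $\operatorname{Re}(C-F)\le\frac34$, the operator $C-F$ has no spectrum in $\{\operatorname{Re}w>\frac34\}$. By the analytic Fredholm theorem, the spectrum of $C$ in this half-plane consists of isolated eigenvalues of finite algebraic multiplicity.

Suppose the total multiplicity were at least two. Schur triangularisation on a finite-dimensional spectral subspace would give orthonormal $e_1,e_2$ with $\operatorname{Re}\langle Ce_j,e_j\rangle>\frac34$. This contradicts (2).

(b) Put $g=(1-A)f$, $e=g/\|g\|$ and $\eta=2\varepsilon\le\frac1{12}$. We have $\|g\|\ge1$ and $Cg-g=2Af$, so $\|Ce-e\|\le\eta$. On $\mathbb Ce\oplus e^\perp$ write
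$$C=\begin{pmatrix}\alpha&b\\ c&S\end{pmatrix}.$$
Then
$$|1-\alpha|^2+\|c\|^2\le\eta^2,\qquad\|b\|^2\le1-|\alpha|^2\le2\eta,\qquad\operatorname{Re}S\le\tfrac32-\operatorname{Re}\alpha\le\tfrac12+\eta .$$
The second estimate uses $\|C^*e\|\le1$, and the third uses (2).

On the disc $|w-1|\le2\eta$ we have $\operatorname{Re}(w-S)\ge\frac12-3\eta$, so $\|(w-S)^{-1}\|\le2/(1-6\eta)$. Let $\Phi(w)=\alpha+b(w-S)^{-1}c$. By Cauchy–Schwarz,
$$|\Phi(w)-1|^2\le\eta^2\Big(1+\frac{8\eta}{(1-6\eta)^2}\Big)=\eta^2\,\frac{1-4\eta+36\eta^2}{(1-6\eta)^2}\le\frac{\eta^2}{(1-6\eta)^2}\le4\eta^2 .$$
Thus $\Phi$ maps the disc into itself. By Brouwer's theorem it has a fixed point $w$, and $|w-1|\le\eta/(1-6\eta)$.

The vector $e+(w-S)^{-1}c$ is an eigenvector of $C$ with eigenvalue $w$. Hence $z=(w-1)/(w+1)$ is an eigenvalue of $A$, and
$$|z|\le\frac{|w-1|}{2-|w-1|}\le\frac{\eta}{2-13\eta}=\frac{\varepsilon}{1-13\varepsilon}.$$

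(c) Use the same block form, with $e$ a unit eigenvector. Now $c=0$ and $\alpha=w\in[\frac56,1]$. So $\|b\|^2\le\frac{11}{36}$ and $\operatorname{Re}(w-S)\ge2w-\frac32\ge\frac16$. The Riesz projection is
$$\begin{pmatrix}1&b(w-S)^{-1}\\0&0\end{pmatrix},$$
and its squared norm is at most $1+11$. ∎

## 3. Proof of Theorem 3

Recall that $\gamma=1$.

**(a)** The rectangle $[-\frac1{11},0]+i[-\frac15,\frac15]$ lies in $\Delta$, because $(\frac{40}{77})^2+\frac1{25}<\frac{16}{49}$. Apply Lemma 5(a) to $L-i\xi$ for every real $\xi$.

**(b)** For $\lambda\in\Lambda$ let $f_\lambda$ be a unit eigenvector. For a closed invariant subspace $M$ put
$$d_M(\xi)=\inf\{|\lambda-i\xi|:\ \lambda\in\Lambda,\ f_\lambda\in M\},\qquad\inf\emptyset=\infty .$$
We claim that, whenever $d_M(\xi)>0$,
$$\|f\|\le\big(24+d_M(\xi)^{-1}\big)\,\|(L-i\xi)f\|\qquad(f\in\operatorname{dom}L\cap M).\tag{3}$$

Let $\|f\|=1$ and $\varepsilon=\|(L-i\xi)f\|$. If $\varepsilon>\frac1{24}$, there is nothing to prove. Otherwise Lemma 5(b), applied on $M$, gives an eigenvalue of $L|_M$ within distance $\varepsilon/(1-13\varepsilon)\le\frac1{11}$ of $i\xi$. This eigenvalue belongs to $\Lambda$. Hence $d_M(\xi)\le\varepsilon/(1-13\varepsilon)$, that is, $1\le(13+d_M(\xi)^{-1})\varepsilon$. This proves (3). Taking $M=L^2(\mu)$ gives (b).

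**(c)** Let $g_\lambda$ be a unit eigenvector of $L^*$ for $\bar\lambda$. Then $\Pi_\lambda h=c_\lambda\langle h,g_\lambda\rangle f_\lambda$. Lemma 5(c), applied to $L-i\operatorname{Im}\lambda$, gives $|c_\lambda|\le\sqrt{12}$.

Put $a=\frac1{10}$. By Plancherel's theorem,
$$\int_{\mathbb R}\|(a-i\xi-L^*)^{-1}h\|^2d\xi=2\pi\int_0^\infty e^{-2at}\|P_t^*h\|^2dt\le10\pi\|h\|^2 .$$
Pairing with $f_\lambda$ and using $0<a-\operatorname{Re}\lambda<\frac15$, we get
$$\|(a-i\xi-L^*)^{-1}h\|^2\ge\frac{|\langle h,f_\lambda\rangle|^2}{|a+i\xi-\lambda|^2}\ge\frac{|\langle h,f_\lambda\rangle|^2}{\frac1{25}+(\xi-\operatorname{Im}\lambda)^2}.$$
The intervals $|\xi-\operatorname{Im}\lambda|\le\frac15$ are disjoint by (a). Over such an interval, the last expression integrates to $\frac{5\pi}2|\langle h,f_\lambda\rangle|^2$. The same argument applies with $L$ and $L^*$ exchanged. Therefore
$$\sum_\lambda|\langle h,f_\lambda\rangle|^2\le4\|h\|^2,\qquad\sum_\lambda|\langle h,g_\lambda\rangle|^2\le4\|h\|^2 .$$
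By duality, $\|\sum x_\lambda f_\lambda\|^2\le4\sum|x_\lambda|^2$. So $\sum a_\lambda\Pi_\lambda$ converges strongly, with norm at most $4\sqrt{12}\sup|a_\lambda|\le14\sup|a_\lambda|$.

In particular $\Pi=\sum\Pi_\lambda$ is a projection commuting with $P_t$, and $P_t\Pi=\sum e^{\lambda t}\Pi_\lambda$. The invariant subspace $M=\ker\Pi$ contains no $f_\lambda$, so $d_M\equiv\infty$. By (3) and (W),
$$\|P_t(I-\Pi)\|\le15\,e^{\pi/2-t/24}\le75e^{-t/24}.\qquad∎$$

## 4. Proof of Theorem 2

The following lemma is classical (cf. [N, C-III]).

**Lemma 6.** *Let $\mu$ be ergodic. Then $G$ is a group. For $\xi\in G$, the eigenspace of $i\xi$ is spanned by a function $\phi$ with $|\phi|=1$. Multiplication by $\phi$ is unitary on $H_\perp$, and*
$$P_t(\phi f)=e^{i\xi t}\phi\,P_tf\qquad(f\in L^2(\mu)).\tag{4}$$

*Proof.* If $P_t\phi=e^{i\xi t}\phi$, then $|\phi|\le P_t|\phi|$, and both sides have the same integral. So $|\phi|$ is invariant, hence constant, and we normalise it to $1$. Then
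$$\iint|\phi(y)-e^{i\xi t}\phi(x)|^2P_t(x,dy)\mu(dx)=2-2\operatorname{Re}\big(e^{-i\xi t}\langle P_t\phi,\phi\rangle\big)=0,$$
which gives (4).

Products and conjugates of such eigenfunctions are thus eigenfunctions, so $G$ is a group. The quotient of two eigenfunctions for the same $\xi$ lies in $\ker L$, so it is constant. Multiplication by $\phi$ permutes the eigenspaces, so it maps $H_\perp$ onto itself. ∎

**Proof of (b).** The lower bound follows from the spectral inclusion $e^{t\sigma(A)}\subset\sigma(e^{tA})$.

If $\lambda\in\Lambda\cap i\mathbb R$, then (F) shows that $\Pi_\lambda$ vanishes on $H_\perp$. If $\lambda\in\Lambda\setminus i\mathbb R$, then (F) gives $f_\lambda\in H_\perp$, so $\operatorname{Re}\lambda\le-\delta$. The upper bound now follows from Theorem 3(c).

**Proof of (c).** The mechanism here is familiar from the theory of evolution semigroups [CL]. Take $0<\xi\in G$. By Lemma 6, $L|_{H_\perp}$ is unitarily equivalent to $L|_{H_\perp}+i\xi$. So its spectrum and the norm of its resolvent are $i\xi$-periodic.

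Let $0<a<\delta$. The resolvent is bounded on the compact rectangle $[-a,1]+i[0,\xi]$, and it has norm at most $1$ on $\{\operatorname{Re}z\ge1\}$. Hence it is bounded on $\{\operatorname{Re}z\ge-a\}$, and (GP) gives $\beta\ge a$. Since $0\le\beta\le\delta$, we conclude that $\beta=\delta$.

Now let $\gamma>0$. By (4) and Theorem 3(a), $\Lambda$ is $i\xi$-periodic and finite modulo $i\xi\mathbb Z$. Its points on $i\mathbb R$ are not in $\sigma(L|_{H_\perp})$, because their Riesz projections vanish on $H_\perp$. Hence $\delta>0$.

**Proof of (a).** Since $\beta\le\delta$, only one implication needs proof. If $G\neq\{0\}$, use (c). If $G=\{0\}$, then $H_\perp=L^2_0$. So $\delta>0$ implies $\gamma>0$, and (b) applies.

**Proof of (d).** The lower bounds follow from $\|P_t\|_{L^2_0}\ge e^{-\delta t}$ and $\|P_tf\|\ge\|f\|-t\|Lf\|$. For the upper bound we may assume $\delta,\gamma>0$. Inequality (3) with $M=L^2_0$, after undoing the time scaling, lets us apply (W) with $\Psi^{-1}=1/\delta+24/\gamma$. ∎

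## 5. Periodic measures

For any periodic measure, $P_t:L^2(\rho_{s+t})\to L^2(\rho_s)$ is a contraction that preserves means. The number $N(s,t)$ is its norm on functions of mean zero. Hence
$$N(s,t)\le N(u,t')\quad\text{if }[u,u+t']\subset[s,s+t].\tag{5}$$
By periodicity it follows that
$$N(u,t+\tau)\le N(s,t)\quad\text{for all }u,s.\tag{6}$$

Write $\mathbb T=\mathbb R/\tau\mathbb Z$. Integrals $\int_{\mathbb T}\cdots ds$ are taken with normalised Lebesgue measure. For $k\in\mathbb Z$ define a function $h_k$, with $|h_k|\le1$, by
$$\int_{\mathbb T}e^{ik\omega s}\rho_s\,ds=h_k\,\mu .$$
The relation $\rho_sP_t=\rho_{s+t}$ gives $P_t^*h_k=e^{-ik\omega t}h_k$. By (F),
$$P_th_k=e^{ik\omega t}h_k.\tag{7}$$
By Fourier uniqueness and right-continuity, the measures $h_k\mu$ determine $\rho_s$ for every $s$.

The measures $\rho_s$ may be singular with respect to $\mu$. The next proposition transfers information from $L^2(\mu)$ to *every* section.

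**Proposition 7.** *Let $\mu$ be ergodic and $0<\omega=2\pi/\tau\in G$. Write the unimodular eigenfunction as $\phi=e^{i\omega\theta}$, with $\theta:X\to\mathbb T$ Borel.*

*(i) There is a periodic measure $\nu$ with average $\mu$ and minimal period $\tau$ such that $\nu_s\{\theta=s\}=1$ for a.e. $s$.*

*(ii) Every $\tau$-periodic measure with average $\mu$ has the form $\rho_s=\int\nu_{s+u}\,\kappa(du)$, for a unique probability measure $\kappa$ on $\mathbb T$.*

*(iii) For every $s$, the eigenvalues of modulus one of $P_\tau$ on $L^2(\nu_s)$ are exactly the numbers $e^{i\xi\tau}$, $\xi\in G$. Their eigenspaces are one-dimensional.*

*(iv) Let $H_\omega=\{\phi^k:k\in\mathbb Z\}^\perp$, and let $N$ be defined from $\nu$. For every $s$ and $0\le t'<t$,*
$$\|P_{t+\tau}\|_{H_\omega}\le N(s,t)\le\|P_{t'}\|_{H_\omega}.$$

*Proof.* Let $\mathcal D$ be the set of simple functions with values in $\mathbb Q+i\mathbb Q$ over a countable algebra generating the Borel sets. It is countable, and dense in $L^2$ of every Borel probability measure.

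(i) Since $\mu(\phi^k)=0$ for $k\ne0$, the law of $\theta$ is uniform. Disintegrate $\mu=\int_{\mathbb T}\mu_s\,ds$ along $\theta$. By (4),
$$\mu(\phi^kP_tf)=e^{-ik\omega t}\mu(\phi^kf).$$
This says that $s\mapsto\mu_s(P_tf)$ and $s\mapsto\mu_{s+t}(f)$ have the same Fourier coefficients. Letting $f$ range over $\mathcal D$, we find that for each $t$, $\mu_sP_t=\mu_{s+t}$ for a.e. $s$.

By Fubini's theorem there is $s_0$ with $\mu_{s_0}P_t=\mu_{s_0+t}$ for a.e. $t\ge0$. Define $\nu_s=\mu_{s_0}P_{s-s_0}$ for $s\ge s_0$. Then $\nu_s=\mu_s$ for a.e. $s\ge s_0$. So $\nu_{s+\tau}=\nu_s$ for a.e. $s\ge s_0$, and by right-continuity for all $s\ge s_0$. Extend $\nu$ periodically. The period is minimal because $\nu_s\{\theta=s\}=1$ for a.e. $s$.

(ii) By (7) and Lemma 6, $h_k=c_k\phi^k$ for constants $c_k$. Let $\kappa$ be the law of $\theta(x)-s$ under $\rho_s(dx)\,ds$. Then
$$c_k=\mu(h_k\bar\phi^k)=\int e^{-ik\omega u}\kappa(du).\tag{8}$$
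For any probability measure $\kappa'$ on $\mathbb T$, the periodic measure $\int\nu_{s+u}\,\kappa'(du)$ has coefficients $\big(\int e^{-ik\omega u}\kappa'(du)\big)\phi^k$. So it equals $\rho$ if and only if $\kappa'=\kappa$.

(iii) Suppose $P_\tau f=e^{i\xi\tau}f$ in $L^2(\nu_s)$, with $\xi\in\mathbb R$. For $u\le s$ put
$$f_u=e^{-i\xi(s-u)}P_{s-u}f\in L^2(\nu_u).$$
Then $f_{u-\tau}=f_u$, so the family extends periodically to all $u$, and $P_tf_{u+t}=e^{i\xi t}f_u$. The norm of $f_u$ is monotone and periodic in $u$, hence constant.

Define $\tilde f(x)=f_u(x)$, where $u\in(s-\tau,s]$ represents $\theta(x)$. Set $\tilde f(x)=0$ where the defining integral does not converge absolutely. This is a Borel function, and for a.e. $u$ it equals $f_u$ $\nu_u$-a.e. Therefore
$$\|\tilde f\|_{L^2(\mu)}=\|f\|_{L^2(\nu_s)},\qquad P_t\tilde f=e^{i\xi t}\tilde f .$$
So $f\mapsto\tilde f$ embeds the eigenspace linearly in $\ker(L-i\xi)$. That space has dimension one if $\xi\in G$, and is zero otherwise.

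Conversely, let $\psi$ be a unimodular eigenfunction for $\xi\in G$. Choose $u\in(s,s+\tau)$ such that $P_\tau\psi=e^{i\xi\tau}\psi$ holds $\nu_u$-a.e. Then $f=P_{u-s}\psi$ satisfies $P_\tau f=e^{i\xi\tau}f$ in $L^2(\nu_s)$. It is nonzero, because $P_{s+\tau-u}f=e^{i\xi\tau}\psi$ in $L^2(\nu_u)$.

(iv) The space $H_\omega$ consists of the $f$ with $\nu_u(f)=0$ for a.e. $u$. For such $f$, (6) gives
$$\|P_{t+\tau}f\|^2=\int_{\mathbb T}\|P_{t+\tau}f\|^2_{L^2(\nu_u)}du\le N(s,t)^2\|f\|^2 .$$
This is the first inequality.

For the second, let $q=\|P_{t'}\|_{H_\omega}$. For $f\in\mathcal D$ and a Borel set $B\subset\mathbb T$, put
$$g(y)=1_B(\theta(y)-t')\,\big(f(y)-\nu_{\theta(y)}(f)\big).$$
For a.e. $u$ we have $g=1_B(u)(f-\nu_{u+t'}(f))$ in $L^2(\nu_{u+t'})$. Thus $g\in H_\omega$, and $\|P_{t'}g\|\le q\|g\|$ gives
$$\int_B\|P_{t'}f-\nu_{u+t'}(f)\|^2_{L^2(\nu_u)}du\le q^2\int_B\|f\|^2_{L^2(\nu_{u+t'})}du .$$
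Since $B$ is arbitrary and $\mathcal D$ is countable, $N(u,t')\le q$ for a.e. $u$. Choose such a $u$ in $[s,s+t-t']$ and apply (5). ∎

### Proof of Theorem 1

First, if $\mu$ is ergodic, then $\omega\in G$. Indeed, suppose all $k$ with $h_k\ne0$ were divisible by some $d\ge2$. Then $\tau/d$ would be a period, contradicting minimality. So these $k$ generate $\mathbb Z$. By (7) each of them has $k\omega\in G$, and $G$ is a group. Proposition 7 therefore applies whenever $\mu$ is ergodic.

**(a)** Let $\rho$ be PS-ergodic and $f\in\ker L$. By (E), for a.e. $s$ the function $f$ equals a constant $c(s)$ $\rho_s$-a.e. For each $t$, the identity $P_tf=f$ gives $c(s+t)=c(s)$ for a.e. $s$. So $c$ is a.e. constant, and $\mu$ is ergodic.

Take $\kappa$ from Proposition 7(ii), and let $\kappa(B)>0$. The probability measure $\kappa(B)^{-1}\int_B\nu_{s+u}\,\kappa(du)$ is $P_\tau$-invariant and has a bounded density with respect to $\rho_s$. That density is fixed by the adjoint of $P_\tau$ on $L^2(\rho_s)$, so it is constant by (F) and (E). This holds for every $s$, and uniqueness of $\kappa$ gives $\kappa(B)=1$. Thus $\kappa$ is a point mass. So $\rho$ is a time shift of $\nu$, and it is phase-locked.

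Conversely, let $\mu$ be ergodic and let $\rho$ be phase-locked by a map $\theta'$. Then $h_1=e^{i\omega\theta'}$, so $|c_1|=1$. By (8), $\kappa$ is a point mass. Proposition 7(iii) and (E) give PS-ergodicity.

**(b)** A PS-ergodic $\rho$ is a time shift of $\nu$. By Proposition 7(iii) and (E), it is PS-weakly mixing if and only if $G\subset\omega\mathbb Z$. We already know that $\omega\mathbb Z\subset G$.

**(c)** Each of the three conditions implies PS-weak mixing: condition 1 by (6), and conditions 2 and 3 by (a) and (b). So we may assume that $\rho$ is PS-weakly mixing. Then $\mu$ is ergodic, $G=\omega\mathbb Z$, $\rho$ is a time shift of $\nu$, and $H_\omega=H_\perp$.

Proposition 7(iv) and Theorem 2(c) give $t^{-1}\log N(s,t)\to-\delta$ for every $s$. This proves that 1 and 2 are equivalent. Theorem 2(c) also shows that 3 implies 2.

If $\delta>0$, then $L$ is boundedly invertible on $H_\perp$. It is also boundedly invertible on the closed span of the $\phi^k$, $k\ne0$. The orthogonal sum of these two spaces is $L^2_0$, so $\gamma>0$. Thus 2 implies 3.

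The explicit bound follows from Proposition 7(iv) and Theorem 2(b) on letting $t'\uparrow t$.

**(d)** The measure $\mu$ is ergodic, and every nonzero $\xi\in G$ satisfies $|\xi|\ge\gamma$. So $G$ is a discrete group containing $\omega$, which means $G=(\omega/n)\mathbb Z$ with $\omega/n\ge\gamma$. Apply Proposition 7(i) and (ii) with $\omega/n$ in place of $\omega$. The resulting $\nu$ satisfies condition 3 of (c). ∎

## 6. Two further consequences

The Gearhart–Prüss theorem is special to Hilbert space, but our conclusion extends to $L^p$.

**Corollary 8.** *Let $1<p<\infty$, and let $L_p$ be the generator on the functions of mean zero in $L^p(\mu)$. If $\sup\operatorname{Re}\sigma(L_p)<0$, then $\|P_t-\mu\|_{L^q\to L^q}$ decays exponentially for every $1<q<\infty$.*

*Proof.* The operators $T_a=a(a-L)^{-1}-\mu$ tend to $0$ in norm on $L^p$ as $a\downarrow0$. They have norm at most $2$ on $L^1$ and $L^\infty$. By the Riesz–Thorin theorem, $\|T_a\|_{L^2\to L^2}\le\frac12$ for some $a>0$. For $f\in\operatorname{dom}L\cap L^2_0$ we have $f=T_af-(a-L)^{-1}Lf$. Hence $\gamma\ge a/2$.

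Let $0\ne\lambda\in\Lambda$, so that $f_\lambda$ and $g_\lambda$ have mean zero. If $p\le2$, then $f_\lambda$ is an eigenvector of $L_p$. If $p>2$, then $g_\lambda$ defines a nonzero bounded functional annihilating the range of $\lambda-L_p$. In both cases $\lambda\in\sigma(L_p)$.

Since $\Pi_0=\mu$, Theorem 3(c) gives exponential decay on $L^2$. Interpolation gives it on $L^q$. ∎

**Corollary 9.** *Let $Q$ be a Markov kernel preserving $\mu$. Let $\gamma$ be the singular value gap of $Q-I$, and let $1-\gamma_*$ be the spectral radius of $Q$ on $L^2_0$. Put $n_{\rm rel}=\inf\{n:\|Q^n\|_{L^2_0}\le1/e\}$. Then*
$$(1-e^{-1})\max\Big\{\frac1{\gamma_*},\frac1\gamma\Big\}\le n_{\rm rel}\le10\Big(\frac1{\gamma_*}+\frac{24}\gamma\Big).$$

*Proof.* The lower bound follows from $\|Q^n\|_{L^2_0}\ge1-n\min(\gamma,\gamma_*)$.

Assume that $R=1/\gamma_*+24/\gamma$ is finite. For $|\zeta|=1$ put $A=(\zeta Q-I)/\gamma$. Then
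$$(1-A)^{-1}=\sum_{k\ge0}\gamma(1+\gamma)^{-k-1}\zeta^kQ^k$$
is dominated, relative to the Markov generator $(Q-I)/\gamma$. As in the proof of (3), Lemmas 4 and 5(b) give $\|f\|\le R\|(I-\zeta Q)f\|$ on $L^2_0$.

Let $f\in L^2_0$. Put $u_k=\min(k,2n-k)\,Q^kf$ for $0\le k\le2n$, and $u_k=0$ otherwise. Parseval's identity gives
$$\tfrac23n^3\|Q^{2n}f\|^2\le\sum_k\|u_k\|^2\le R^2\sum_k\|u_k-Qu_{k-1}\|^2\le2nR^2\|f\|^2 .$$
Thus $n_{\rm rel}\le2\lceil\sqrt3\,eR\rceil\le10R$, since $R\ge12$. ∎

## 7. Examples

**Example 1: phase-locking cannot be omitted.** Take rotation at unit speed on $\mathbb R/2\pi\mathbb Z$, with
$$\rho_s(dx)=(1+\cos(x-s))\,\frac{dx}{2\pi}.$$
The minimal period is $2\pi$, and $G=\mathbb Z$ with simple eigenvalues. But $P_{2\pi}=I$, so $\rho$ is not PS-ergodic. Hence Theorem 5.6(i) of [FZ] needs an additional hypothesis, and Theorem 1(a) identifies it.

**Example 2: if $G=\{0\}$, then $\gamma>0$ does not imply $\delta>0$.** On $(0,\sqrt2]$, move left at unit speed. On reaching $0$, jump to $1$ or $\sqrt2$ with equal probability. The invariant density is proportional to $1+1_{(0,1]}$. Put
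$$J_zf(x)=\int_0^xe^{-z(x-y)}f(y)\,dy,\qquad E(z)=2-e^{-z}-e^{-\sqrt2z}.$$
Conditioning on the first jump gives
$$(z-L)^{-1}f(x)=J_zf(x)+e^{-zx}\,\frac{J_zf(1)+J_zf(\sqrt2)}{E(z)} .$$
This resolvent is compact, and $\sigma(L)$ is the zero set of $E$. The only zero on $i\mathbb R$ is the simple zero at $0$, where the residue has rank one. So $G=\{0\}$ and $\gamma>0$.

Choose integers $k_j\to\infty$ with $k_j\sqrt2\to0$ modulo $1$. Then $E(z+2\pi ik_j)\to E(z)$ locally uniformly. By Hurwitz's theorem there are nonzero eigenvalues whose real parts tend to $0$. So $\delta=0$.

**Example 3: if $G=\{0\}$, the rate $\beta$ can be smaller than $\delta$.** We use Zabczyk's operator [Z],
$$B=\bigoplus_{n\ge1}(in-2+J_n)\quad\text{on}\quad\bigoplus_{n\ge1}\mathbb C^n,$$
where $J_n$ is the nilpotent Jordan block. Its spectrum is $\{in-2:n\ge1\}$, while $\|e^{tB}\|=e^{-t}$.

Regard the space as real, and let $P_t$ be the second quantisation of $e^{tB}$. This is a product of independent finite-dimensional Ornstein–Uhlenbeck semigroups. On the $k$-th Wiener chaos it acts as the $k$-th symmetric tensor power of $e^{tB}$. On the first chaos its norm is $e^{-t}$ and its generator has spectrum $\{\pm in-2\}$. On the sum of the higher chaoses its norm is at most $e^{-2t}$. Thus $\beta=1$ and $\delta=2$.

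Finally, neither term in the upper bound of Theorem 2(d) can be dropped. Brownian motion with a large drift on the circle has $\delta\ll\gamma$. The continuous-time shift register on $\{\pm1\}^n$ has $\delta=1$ and $\gamma=O(1/n)$. Both are computed in [EL]; see also [X].
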